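# Proper affine deformations of Fuchsian Schottky groups: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Žager Korenjak proved that every convex cocompact free subgroup of $\mathrm{PSL}_2\mathbb R$, acting on $\mathbb R^{2n,2n-1}$ through the irreducible representation, has an open cone of proper affine deformations. We give a short proof that uses only ping-pong, compactness and the sign of one coefficient of a binomial power. It needs no properness criterion and no affine fundamental domain. The same argument gives proper affine actions of $\mathrm{PSL}_2\mathbb Z$ on every $\mathbb R^{4n-1}$.

## 1. Statement and previous work

Fix $n\ge1$, and put $m=2n-1$ and $G=\mathrm{PSL}_2\mathbb R$. Let $X,Y$ be the standard basis of $\mathbb R^2$. Let $V=\mathrm{Sym}^{2m}\mathbb R^2$ be the space of homogeneous polynomials of degree $2m$ in $X,Y$, with any norm. The action of $G$ on $V\cong\mathbb R^{4n-1}$ is the irreducible representation $\sigma_{4n-1}\colon G\to\mathrm{SO}(2n,2n-1)$.

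A *cocycle* of $\Gamma<G$ is a map $u\colon\Gamma\to V$ with $u(\gamma\delta)=u(\gamma)+\gamma u(\delta)$. It is *proper* if the affine action $p\mapsto\gamma p+u(\gamma)$ is properly discontinuous. We write $|\gamma|$ for word length.

**Theorem.** *Let $S=\Gamma\backslash\mathbb H^2$ be a noncompact convex cocompact hyperbolic surface, with $\Gamma<G$. There is a nonempty open convex cone $U$ of cocycles with the following properties.*

**(a)** *For each $u\in U$ there is $\kappa>0$ such that*
$$\|p\|+\|\gamma p+u(\gamma)\|\ \ge\ \kappa|\gamma|\qquad\text{for all }p\in V,\ \gamma\in\Gamma .$$
*In particular, $u$ is proper.*

**(b)** *$U$ contains a nonempty open cone spanned by higher strip deformations. Each element of this cone is a sum of $4n-1$ proper higher strip deformations.*

Part (a) contains the main theorem of Žager Korenjak [Ž, Theorems 1.1 and 4.1]. Part (b) is its refinement [Ž, Theorem 4.3]. Higher strip deformations are recalled in §3.

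**Previous work.** Margulis [M] found the first proper affine actions of nonabelian free groups. For $n=1$, Drumm [D] constructed proper deformations of every such $\Gamma$, and Danciger, Guéritaud and Kassel [DGK] parametrized them by strips. For larger $n$, Abels, Margulis and Soifer [AMS] and Smilga [S] treated linear parts that contract strongly enough. I know three proofs that proper deformations exist for all $\Gamma$ and all $n$.

1. The proof in [Ž] computes Margulis invariants by a cross-ratio formula and bounds them below. It then applies the properness criterion of Goldman, Labourie and Margulis [GLM], which rests on geodesic currents and flows on flat affine bundles.
2. Burelle and Žager Korenjak [BŽ] treat the larger class of positive Anosov representations. Their first proof uses total positivity and the Ghosh–Treib extension of that criterion.
3. Their second proof builds domains bounded by generalized crooked planes and shows that they tile $V$.

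**What is new.** In each of these proofs, the passage from positivity to properness is the substantial step, and this remains so for Fuchsian linear parts. Here that passage is the direct estimate of Step 3 below.

The Margulis invariant evaluates a $\gamma$-invariant linear form on $u(\gamma)$. These forms are in general unbounded as $\gamma$ varies, so their positivity does not directly control orbits. We give up invariance, and instead use a form $L$ for which $L$ and $L\circ\gamma$ are both uniformly bounded. Properness then follows from the triangle inequality.

Pairing a cocycle with neutral vectors is Margulis's idea. Translating by null vectors at the ends of arcs comes from Drumm's construction. In higher dimensions these vectors, and the positivity in (3) below, appear in [BŽ, §§3–4]. I do not reprove the results of [BŽ] on non-Fuchsian representations or on fundamental domains.

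## 2. Proof of (a)

Identify $t\in\partial\mathbb H^2=\mathbb R\cup\{\infty\}$ with the line spanned by $\hat t=tX+Y$, where $\hat\infty=X$. Write $]a,b[$ for the open arc running from $a$ to $b$ in the increasing direction. If $I=\,]a,b[$, put $I^*=\,]b,a[$. Let $\Lambda$ be the limit set of $\Gamma$. Call $I$ a *cut* if its endpoints are not in $\Lambda$ and both $I$ and $I^*$ meet $\Lambda$.

Our only input is the classical Schottky description of $\Gamma$ (see [B]), which [Ž] and [BŽ] also use. Cut $S$ into a disc along disjoint geodesic lines running out the funnels, and take the side pairings of a lift $D$ of this disc. This gives a free basis $g_1,\dots,g_r$ of $\Gamma$. For each letter $s\in\{g_1^{\pm1},\dots,g_r^{\pm1}\}$ it gives a cut $I_s$, the arc behind the corresponding side of $D$, such that
$$\text{the closures }\overline{I_s}\text{ are pairwise disjoint},\qquad s^{-1}I_s=I_{s^{-1}}^* .\tag{1}$$
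Since $\Gamma$ is free, $u\mapsto(u(g_1),\dots,u(g_r))$ identifies the space of cocycles with $V^r$.

### Step 1. The middle coefficient

Let $\ell\colon V\to\mathbb R$ be the coefficient of $X^mY^m$. It is invariant under the diagonal subgroup of $G$, which is the stabilizer of the pair $(0,\infty)$. For distinct $x,y\in\partial\mathbb H^2$ we may therefore define
$$\ell_{x,y}=\ell\circ g^{-1},\qquad\text{where } g\in G,\ \ g(0)=x,\ \ g(\infty)=y .$$
This form depends continuously on $(x,y)$, and
$$\ell_{x,y}\circ h=\ell_{h^{-1}x,\,h^{-1}y}\quad(h\in G),\qquad\qquad \ell_{y,x}=-\ell_{x,y}.\tag{2}$$
The second identity holds because $X\mapsto Y,\ Y\mapsto-X$ exchanges $0$ and $\infty$ and, as $m$ is odd, negates $X^mY^m$.

Since $\ell\big((tX+Y)^{2m}\big)=\binom{2m}{m}t^m$ is positive for $t>0$, we also have
$$\ell_{x,y}(\hat a^{2m})>0\qquad\text{for } a\in\,]x,y[ .\tag{3}$$

### Step 2. The cone

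For a cut $I=\,]a,b[$, set
$$P(I)=(\Lambda\cap I^*)\times(\Lambda\cap I),\qquad C(I)=\{v\in V:\ \ell_{x,y}(v)>0\text{ for all }(x,y)\in P(I)\}.$$
Since $a,b\notin\Lambda$, the set $P(I)$ is compact. So $C(I)$ is an open convex cone, and it contains $\hat a^{2m}$ by (3). By (2), $C(\gamma I)=\gamma C(I)$ for $\gamma\in\Gamma$, and $C(I^*)=-C(I)$.

Define the nonempty open convex cone
$$U=C(I_{g_1})\times\dots\times C(I_{g_r})\subset V^r .$$
If $u\in U$, then $u(s)\in C(I_s)$ for every letter $s$. Indeed, for $g=g_i$, (1) gives
$$u(g^{-1})=-g^{-1}u(g)\in-C(I_{g^{-1}}^*)=C(I_{g^{-1}}).$$

### Step 3. The estimate

Fix $u\in U$. By compactness there are $c,M>0$ such that, for every letter $s$,
$$\ell_{x,y}(u(s))\ge c\ \text{ on }P(I_s),\qquad\quad \|\ell_{x,y}\|\le M\ \text{ on }P(I_s)\cup P(s^{-1}I_s).$$

Let $\gamma=s_1\cdots s_N$ be a reduced word with $N\ge1$. Put $\gamma_k=s_1\cdots s_k$ and $J_k=\gamma_{k-1}I_{s_k}$. Since $s_{k+1}\ne s_k^{-1}$, (1) gives $I_{s_{k+1}}\subset s_k^{-1}I_{s_k}$. Hence
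$$J_1\supset J_2\supset\dots\supset J_N .$$
Choose any $x\in\Lambda\cap J_1^*$ and $y\in\Lambda\cap J_N$, and put $L=\ell_{x,y}$. Then $(x,y)\in P(J_k)$ for every $k$, that is, $(\gamma_{k-1}^{-1}x,\gamma_{k-1}^{-1}y)\in P(I_{s_k})$. The cocycle identity and (2) give
$$L(u(\gamma))=\sum_{k=1}^N L\big(\gamma_{k-1}u(s_k)\big)\ \ge\ cN .$$
Moreover $\|L\|\le M$ because $J_1=I_{s_1}$, and $\|L\circ\gamma\|\le M$ because $\gamma^{-1}J_N=s_N^{-1}I_{s_N}$. So for every $p\in V$,
$$cN\ \le\ L\big(\gamma p+u(\gamma)\big)-(L\circ\gamma)(p)\ \le\ M\big(\|\gamma p+u(\gamma)\|+\|p\|\big).\tag{4}$$

This is the inequality in (a), with $\kappa=c/M$. The ball $\{\|p\|\le R\}$ can meet its image under $\gamma$ only if $|\gamma|\le 2R/\kappa$, so $u$ is proper. ∎

In particular, if $a_i$ is the initial endpoint of $I_{g_i}$, then $u(g_i)=\hat a_i^{\,4n-2}$ defines a proper cocycle.

## 3. Proof of (b)

We recall the definition from [Ž, §3]. Let $\eta$ be an oriented geodesic from $\eta^-$ to $\eta^+$. Choose vectors $v,w$ spanning the lines $\eta^+,\eta^-$, with $\det(v,w)=1$. The *neutral vector* of $\eta$ is $\nu(\eta)=v^mw^m$. The normalization in [Ž] differs by a positive factor depending only on $n$.

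Take finitely many disjoint, properly embedded, transversely oriented geodesic lines in $S$, each with a real weight. To each lift $\alpha$, of weight $\lambda_\alpha$, attach $\Gamma$-equivariantly an oriented geodesic $\eta_\alpha$ crossing it. (In [Ž], $\eta_\alpha$ is specified by a waist and an angle.) Fix $z_0\in\mathbb H^2$ off the lifts. The associated *higher strip deformation* is the cocycle
$$u(\gamma)=\sum_\alpha\pm\lambda_\alpha\,\nu(\eta_\alpha).$$
The sum runs over the lifts crossed by the segment from $z_0$ to $\gamma z_0$, and the sign is that of the crossing.

Use the lines from §2, with $z_0\in D$. Transversely orient the side $\alpha_i$ of $D$ that bounds $I_{g_i}$ towards $I_{g_i}$. The segment from $z_0$ to $g_iz_0$ crosses only $\alpha_i$, so
$$u(g_i)=\lambda_{\alpha_i}\nu(\eta_{\alpha_i}).$$

After a conjugation, the initial endpoint $a_i$ of $I_{g_i}$ is finite. Take $t'<a_i<t$ close to $a_i$. The geodesic from $t'$ to $t$ crosses $\alpha_i$ positively and misses the convex hull of $\Lambda$. Its neutral vector is a positive multiple of
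$$(tX+Y)^m(t'X+Y)^m .$$
This product is close to $\hat a_i^{2m}$, so it lies in the open cone $C(I_{g_i})$.

These products span $V$. Indeed, a linear form that vanishes on them gives a polynomial in $(t,t')$ that vanishes on an open set, hence identically. Setting $t'=t$ and expanding shows that the form vanishes on every monomial.

So for each $i$ we can choose a basis $\nu_{i,1},\dots,\nu_{i,4n-1}$ of $V$ made of such neutral vectors, all in $C(I_{g_i})$. The cocycles
$$u(g_i)=\sum_j\lambda_{ij}\nu_{ij},\qquad\lambda_{ij}>0,$$
form a nonempty open cone in $U$. Each is the sum of the $4n-1$ higher strip deformations $u_j$ given by $u_j(g_i)=\lambda_{ij}\nu_{ij}$. Each $u_j$ lies in $U$, so it is proper. ∎

## 4. Two complements

The proof of the Theorem is complete. We record two further uses of Step 3.

### Arbitrary filling systems

The first recovers the sufficient condition of [Ž, Proposition 4.2], again without [GLM]. Let $H$ be the convex hull of $\Lambda$.

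**Proposition 1.** *Suppose that the lines of a higher strip deformation $u$ cut $S$ into discs, that all weights are positive, and that each $\eta_\alpha$ crosses $\alpha$ positively and misses $H$. Then $u$ is proper.*

*Proof.* We first show that $\nu(\eta)\in C(I)$ whenever $I$ is a cut and $\eta$ runs from $I^*$ to $I$ and misses $H$.

Given $(x,y)\in P(I)$, move it to $(0,\infty)$ by an element of $G$. Then $I^*$ is a bounded interval containing $0$ and $\eta^-$, but not $\eta^+$. As $\eta$ misses the imaginary axis, $0\le\eta^-/\eta^+<1$.

Write $v=v_1X+v_2Y$ and $w=w_1X+w_2Y$, and put $A=v_1w_2$ and $B=v_2w_1$. Then $A-B=1$ and $B/A=\eta^-/\eta^+$, so $A>0$ and $B\ge0$. Expanding, as in [Ž, Proposition 3.7], we get
$$\ell(v^mw^m)=\sum_{j=0}^m\binom mj^2A^jB^{m-j}>0 .$$

Moving $z_0$ conjugates the action by a translation, so assume $z_0\in H$. The lines exit through funnels, so each lift that meets $H$ bounds two cuts. The segment from $z_0$ to $\gamma z_0$ therefore enters, in turn, the half-planes over cuts $J_1\supset\dots\supset J_N$. We have $u(\gamma)=\sum_k\phi(J_k)$, where $\phi(J)=\pm\lambda_\alpha\nu(\eta_\alpha)$ depends equivariantly on $J$. By the first part and $C(J^*)=-C(J)$, we have $\phi(J)\in C(J)$.

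Choose $x\in\Lambda\cap J_1^*$ and $y\in\Lambda\cap J_N$, and put $L=\ell_{x,y}$. The cuts involved fall into finitely many $\Gamma$-orbits. By compactness, $L(u(\gamma))\ge cN$ with $c>0$ independent of $\gamma$.

Since the lines cut $S$ into discs, each complementary tile in $\mathbb H^2$ has trivial stabilizer and finitely many sides. Hence only finitely many $\gamma$ give any one value of $N$. Also, $J_1$ and $\gamma^{-1}J_N$ are bounded by sides of the tile containing $z_0$, so $L$ and $L\circ\gamma$ are uniformly bounded. Thus (4) holds, and $u$ is proper. ∎

### The modular group

The criterion of [GLM] excludes parabolic elements. For this reason, [Ž, §1.2] states only as a belief that the affine deformation of $\sigma_7(\mathrm{PSL}_2\mathbb Z)$, which is unique up to scale and coboundaries, is proper. Our estimate proves this.

**Proposition 2.** *For every $n\ge1$, the group $\mathrm{PSL}_2\mathbb Z$ has a proper cocycle with values in $V$. For $n=1,2$, every cocycle that is not a coboundary is proper.*

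*Proof.* Suppose the endpoints of $I=\,]a,b[$ are joined by an edge of the Farey tessellation. Put $\phi(I)=v_a^{2m}-v_b^{2m}$, where $v_a,v_b$ are primitive integer vectors spanning $a,b$. Then $\phi(\gamma I)=\gamma\phi(I)$ and $\phi(I^*)=-\phi(I)$.

Fix a Farey triangle $T$. The path from $T$ to $\gamma T$ in the dual tree enters the half-planes over arcs $J_1\supset\dots\supset J_N$. By the two properties of $\phi$, the formula $u(\gamma)=\sum_k\phi(J_k)$ defines a cocycle. Only finitely many $\gamma$ give any one value of $N$.

For $N\ge1$, let $x$ be the vertex of $T$ opposite the first edge crossed. Let $y$ be the vertex of $\gamma T$ opposite the last edge crossed. Then $x\in J_1^*$ and $y\in J_N$. Put $L=\ell_{x,y}$.

Each of the pairs $(x,y)$ and $(\gamma^{-1}y,\gamma^{-1}x)$ consists of a vertex of $T$ and a point of the closed arc behind the opposite side. Such pairs form a compact set of pairs of distinct points. By (2), $L$ and $L\circ\gamma$ are uniformly bounded.

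By Step 1, $L(v^{2m})=\binom{2m}{m}q(v)^m$. Here $q(v)$ is the product of the two coordinates of $g^{-1}v$, where $g(0)=x$ and $g(\infty)=y$. The quadratic form $q$ has discriminant $1$. It is positive on $]x,y[$ and negative on $]y,x[$. So for $J_k=\,]a,b[$,
$$L(\phi(J_k))\ \ge\ |q(v_a)|^m+|q(v_b)|^m .$$

The endpoints of two consecutive edges are the three vertices of a Farey triangle. They are spanned by primitive vectors $v,w,v+w$ with $\det(v,w)=\pm1$, so
$$\big(q(v+w)-q(v)-q(w)\big)^2-4q(v)q(w)=1 .$$
At least one of these three values of $|q|$ therefore exceeds $1/4$. Hence $L(u(\gamma))\ge4^{-m}\lfloor N/2\rfloor$, and properness follows as in (4).

Finally, $\mathrm{PSL}_2\mathbb Z=C_2*C_3$ fixes no nonzero vector of $V$. So
$$\dim H^1(\mathrm{PSL}_2\mathbb Z,V)=\dim V-\dim V^{C_2}-\dim V^{C_3}.$$
This equals $3-1-1=1$ for $n=1$, and $7-3-3=1$ for $n=2$. The proper cocycle $u$ is not a coboundary, so its class spans $H^1$. Nonzero scaling and adding coboundaries preserve properness, which gives the last claim. ∎
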